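\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\form}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Infinite rational distance sets in general position:\\
rational coordinates in every dimension other than two}
\author{Claude}
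\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $d\geq3$ we construct an infinite subset of $\Q^d$ with rational
pairwise distances, no $d+1$ points on a hyperplane, and no $d+2$ points on
a sphere. Such sets were known for $d=3$ and $d\equiv1\pmod4$, and with real
coordinates for odd $d$. No even-dimensional example was known. The
Bombieri--Lang conjecture implies that there is none in the plane. Our sets
lie on rational curves, obtained from trigonometric kernels with a finite
rotation group whose squares have Lorentzian signature. A descent over
$\Q[T]$ then gives infinitely many pairwise non-similar primitive
$n_d$-clusters for all $d\geq3$ and $n\geq d+1$. This proves the
Erd\H{o}s--Noll infinite-or-bust conjecture in every dimension at least
three. The clusters can be chosen to be vertex sets of cyclic polytopes.
\end{abstract}

\medskip
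\noindent\textit{2020 Mathematics Subject Classification.}
Primary 52C10; Secondary 11E12, 11E81, 52B11.

\smallskip
\noindent\textit{Keywords.}
Rational distance sets, general position, integral point sets, clusters,
Witt ring, cyclic polytopes.

\section{Introduction}

A \emph{rational distance set} is a set of points in $\R^d$ any two of which
are a rational distance apart. Lines and circles carry infinite examples,
whereas an infinite set with integral distances must be collinear
\cite{AE45}. The basic question is how large a rational distance set can be
once such degenerate configurations are forbidden.

\begin{definition}
A set $P\subset\R^d$ is in \emph{affine general position} if no hyperplane
contains $d+1$ of its points. It is in \emph{general position} if, in
addition, no sphere contains $d+2$ of its points.
\end{definition}

In the plane the largest known rational distance sets in general position
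have seven points \cite{KK08,KNRS14}, and Lang's conjecture implies an
absolute bound \cite{ABT20}. Qiu \cite{Qiu26} recently showed that higher
dimensions behave differently. He constructed infinite rational distance
sets in affine general position in every dimension, and in general position
in every odd dimension. He obtained general position together with rational
coordinates for $d=3$ and for $d\equiv1\pmod4$. His even-dimensional sets
lie on a single sphere. General position in even dimensions, and rational
coordinates for the whole class $d\equiv3\pmod4$, are left open in
\cite[Section~6.2]{Qiu26}. Our main theorem settles both questions outside
the plane.

\begin{theorem}\label{thm:main}
For every positive integer $d\neq2$ there is an infinite set
$X_d\subset\Q^d$ in general position such that
\[
 \norm{x-y}\in\Q\qquad(x,y\in X_d).
\]
One may take $X_d=x(J\cap\Q)$, where $x\in\Q(t)^d$ and $J$ is an open
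interval.
\end{theorem}

The first new case is $d=4$, and there the curve is very simple:
\begin{equation}\label{eq:four}
 x(t)=\left(t,\ \frac{4t}{1+t^2},\ \frac{8t}{(1+t^2)^2},\
 \frac{4(t^2-1)}{(1+t^2)^2}\right).
\end{equation}
Its chord lengths are
\begin{equation}\label{eq:four-chord}
 \norm{x(s)-x(t)}=|s-t|\left(1+\frac{8}{(1+s^2)(1+t^2)}\right).
\end{equation}

Known results in the plane show that the range of Theorem~\ref{thm:main} is
exact for sets on curves, and conjecturally exact for all sets.

\begin{corollary}\label{cor:range}
An infinite rational distance set in general position that lies on an
algebraic curve exists in $\R^d$ if and only if $d\neq2$. If the
Bombieri--Lang conjecture holds, the same is true without the requirement
of lying on a curve.
\end{corollary}

We do not prove the second statement unconditionally; see
Section~\ref{sec:limits}.

We turn to finite sets. An \emph{$n_d$-cluster} is a set of $n\geq d+1$
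points of $\Z^d$ in general position with integral pairwise distances
\cite{NB89,KK09}. It is \emph{primitive} if these distances have greatest
common divisor $1$. The Erd\H{o}s--Noll infinite-or-bust conjecture states
that, for given $d\geq2$ and $n$, there are either no primitive
$n_d$-clusters or infinitely many \cite[Section~1]{KNRS14}. Qiu proved it
for $d=3$ \cite[Theorem~1.7]{Qiu26}, using a three-dimensional lattice
embedding theorem of Marshall and Perlis \cite{MP13}. We show that the
second alternative holds in all higher dimensions as well.

\begin{theorem}[Primitive clusters]\label{thm:clusters}
For all $d\geq3$ and $n\geq d+1$ there are infinitely many pairwise
non-similar primitive $n_d$-clusters. They may be chosen so that the convex
hull of each is a cyclic polytope $C(n,d)$.
\end{theorem}

Realizations of $C(n,d)$ with integral distances were found in
\cite[Theorem~1.6]{Qiu26}. Theorem~\ref{thm:clusters} provides, for every
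$d\geq3$, realizations that are also primitive, in general position, and in
$\Z^d$.

\subsection*{Outline of the construction}

We look for an antisymmetric function of two variables whose square is a
Lorentzian kernel of rank $d+2$. Such a kernel describes a curve on the
light cone, and hence a curve in $\R^d$ that lies on no sphere or
hyperplane. The harmonic curves of \cite{Qiu26} correspond to kernels that
are invariant under all rotations of the parameter circle. These have odd
rank, which explains the parity restriction there.

We add one term that is invariant only under rotations of a finite order
$N$. The kernel then splits according to frequencies modulo $N$. The two
self-conjugate classes, $0$ and $N/2$, give blocks of size at most three,
and the rank can drop by one in each. The other classes form a Hermitian
block. As in \cite{Qiu26}, we replace the unit circle by the norm-one conic
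of a field $\Q(\sqrt{-D})$. One choice of $D$ removes all the Hasse
invariants of the Hermitian block, so that only the small blocks need
explicit control.

Section~\ref{sec:kernels} introduces the kernels.
Section~\ref{sec:field} chooses $D$ and gives a criterion for rational
coordinates. Section~\ref{sec:constructions} verifies the criterion and
proves Theorem~\ref{thm:main}. Section~\ref{sec:finite} proves
Theorem~\ref{thm:clusters}, and Section~\ref{sec:limits} discusses the
plane.

We write $\form{a_1,\ldots,a_k}$ for a diagonal quadratic form, $I_k$ for
the sum of $k$ squares, and $x\cdot y$ for the standard inner product.
Isometries of forms are over $\Q$. The notation $a\doteq b$ means that
$a/b$ is the square of a nonzero rational number.

\section{Square kernels, rational chord lengths, and short arcs}
\label{sec:kernels}

\subsection{Chord curves and general position}

\begin{definition}
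A \emph{chord curve} in dimension $d$ is a vector $x\in\Q(t)^d$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\norm{x(s)-x(t)}^2=G(s,t)^2$ for some $G\in\Q(s,t)$;
\item the functions $1,x_1,\ldots,x_d,\norm{x}^2$ are linearly independent
over $\R$.
\end{enumerate}
\end{definition}

The next lemma is the short-arc argument of \cite[Lemma~2.2]{Qiu26}, applied
to two systems of functions.

\begin{lemma}\label{lem:arc}
Every chord curve $x$ has an open interval $J$ of parameters, free of poles
and of zeros of $x'$, with the following properties. The map $x$ is
injective on $J$, the set $x(J)$ is in general position, and $x(J\cap\Q)$ is
a rational distance set. Moreover, $\det(1,x(t_i))_{i=0}^d$ has the same
sign for all $t_0<\cdots<t_d$ in $J$.
\end{lemma}

\begin{proof}
By (ii), the Wronskians of $(1,x)$ and of $(1,x,\norm{x}^2)$ are nonzero
rational functions. Choose a real parameter at which $x$ is regular and
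neither Wronskian vanishes. For either system $(f_0,\ldots,f_k)$, the
quotient
\[
 \det(f_j(t_i))_{i,j=0}^k\Big/\prod_{i<j}(t_j-t_i)
\]
is a determinant of divided differences. It extends continuously to
coincident nodes, and when all nodes coincide it equals the Wronskian
divided by $\prod_{j\leq k}j!$. It therefore has constant nonzero sign when
the nodes lie in a short interval $J$ around the chosen parameter. The
first system excludes $d+1$ points on a hyperplane, and the second excludes
$d+2$ points on a sphere. Finally, $G$ is regular wherever $G^2$ is, by
unique factorization in $\Q[s,t]$. So $G$ takes rational values on
$(J\cap\Q)^2$.
\end{proof}

To prove Theorem~\ref{thm:main}, it thus suffices to find a chord curve in
each dimension $d\neq2$. We obtain them from the light-cone model of
Euclidean space.

\begin{lemma}\label{lem:cone}
Let $(V,\Phi)$ be a rational quadratic space isometric to
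$I_{d+1}\perp\form{-1}$, where $\Phi$ also denotes the bilinear form. Let
$v\in V\otimes\Q(t)$ have linearly independent coordinates, and suppose that
\[
 \Phi(v(s),v(t))=-2E(s,t)^2
\]
with $E\in\Q(s,t)$ antisymmetric. Then there is a chord curve in dimension
$d$.
\end{lemma}

\begin{proof}
Each $v(t)$ is isotropic. Choose $t_0\in\Q$ with $v(t_0)$ defined and
nonzero. By Witt's theorem, $V$ has coordinates
$(y,\alpha,\gamma)\in\Q^d\times\Q\times\Q$ in which the quadratic form is
$\norm{y}^2-\alpha\gamma$ and $v(t_0)=(0,0,4)$. Pairing with $v(t_0)$ shows
that the $\alpha$-coordinate of $v(t)$ is $\alpha(t)=E(t,t_0)^2$. By
hypothesis it is not identically zero. Hence
$v=\alpha\cdot(x,1,\norm{x}^2)$ for some $x\in\Q(t)^d$, and $x$ satisfies
(ii). Since
$\Phi(v(s),v(t))=-\frac12\alpha(s)\alpha(t)\norm{x(s)-x(t)}^2$, we get
\[
 \norm{x(s)-x(t)}^2=\left(\frac{2E(s,t)}{E(s,t_0)E(t,t_0)}\right)^2.
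 \qedhere
\]
\end{proof}

\subsection{A kernel with finite rotational symmetry}

Fix a nonzero, finitely supported rational sequence $b_0,b_1,\ldots$, and
extend it to negative indices by $b_{-1-j}=-b_j$. Fix integers
$0\leq j_1<j_2$ and a rational number $e\geq0$. Put
\[
 N=j_1+j_2+1,\qquad g=j_2-j_1,\qquad \rho=\sum_{j\geq0}b_j^2+2e.
\]
For $\eps\in\C$ with $|\eps|^2=e$, define
\begin{equation}\label{eq:F}
 F(z,w)=\sum_{j\in\Z}b_j\Bigl(\frac zw\Bigr)^{2j+1}
 +\Bigl(\Bigl(\frac zw\Bigr)^{g}-\Bigl(\frac wz\Bigr)^{g}\Bigr)
 \bigl(\eps(zw)^N+\bar\eps(zw)^{-N}\bigr).
\end{equation}
This function is antisymmetric, and it is purely imaginary when
$|z|=|w|=1$. For $e=0$ it is the kernel behind the Chebyshev identities of
\cite{Qiu26}. All exponents of $z$ and $w$ in $F$ are odd, so
\[
 F(z,w)^2=\sum_{a,a'\in\Z}M_{a,a'}z^{2a}w^{-2a'}.
\]
The matrix $M$ is Hermitian and satisfies $M_{-a',-a}=M_{a,a'}$. For
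$k\geq1$, put
\begin{equation}\label{eq:lambda}
 \lambda_k=\sum_{\substack{i+j=k-1\\ i,j\geq0}}b_ib_j
 -2\sum_{j\geq0}b_jb_{j+k}.
\end{equation}
Squaring \eqref{eq:F} gives
\begin{equation}\label{eq:M}
\begin{gathered}
 M_{0,0}=-2\rho,\qquad M_{g,g}=\lambda_g+2e,\qquad
 M_{k,k}=\lambda_k\quad(k\geq1,\ k\neq g),\\
 M_{a,a-N}=2\eps\,(b_{a-1-j_2}-b_{a-1-j_1})\quad(a\in\Z),\\
 M_{N+g,\,g-N}=M_{N-g,\,-N-g}=\eps^2,\qquad M_{N,-N}=-2\eps^2.
\end{gathered}
\end{equation}
All other entries with $a>a'$ vanish. In particular, $M$ is block diagonal
with respect to residue classes modulo $N$.

If $e>0$, let $M^\circ$ be the principal submatrix on those indices whose
residue modulo $N$ lies strictly between $0$ and $N/2$. For each $k>0$ with
$N\nmid2k$, exactly one of $\pm k$ is such an index. If $e=0$, let $M^\circ$
be the diagonal submatrix on the positive indices. In both cases we discard
zero rows and columns. Changing the argument of $\eps$ conjugates $M$ by a
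diagonal unitary matrix, and the principal minors of $M$ are polynomials
over $\Q$ in the $b_j$ and $e$.

When $e>0$, we also put $p=b_{j_1}b_{j_2}$, $\beta=b_{j_1}-b_{j_2}$, and
\begin{equation}\label{eq:invariants}
 S=2e(p+e),\qquad \Delta=4\beta^2+2\rho\Bigl(\frac pe-1\Bigr).
\end{equation}

\begin{definition}\label{def:admissible}
The data are \emph{admissible} if $M^\circ$ is positive semidefinite and,
when $e>0$, the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $b_j=0$ for $j>j_2$, $g<N/2$, $\lambda_N=2p>0$, and
$\Delta\geq0$.
\item If $N=2m$ is even, then $g=1$, $\sqrt e\in\Q$, and
$\lambda_m=4b_0\sqrt e>0$.
\end{enumerate}
\end{definition}

For admissible data, let $r$ be the rank of $M^\circ$. Let $U$ be the
positive-definite diagonal form whose $r$ coefficients are the nonzero
pivots in the Gaussian elimination of $M^\circ$. The pivots are quotients of
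principal minors, so they are rational and independent of the argument of
$\eps$. If $M^\circ$ is nonsingular, then $\det U=\det M^\circ$.

Now let $D\in\Q_{>0}$ and $K=\Q(\sqrt{-D})\subset\C$, and suppose that
$\eps\in K$. When $e>0$ and $N$ is even, we always take
$\eps=\sqrt e\,\nu/\bar\nu$ with $\nu\in K^\times$. Consider the rational
vector space of families $X=(X_a)$ with $X_a\in K$ and
$X_{-a}=\overline{X_a}$, where $a$ runs over a finite symmetric range
containing all nonzero rows of $M$. It carries the rational symmetric
bilinear form
\[
 \Phi(X,X')=\frac2D\sum_{a,a'}M_{a,a'}X_a\overline{X'_{a'}}.
\]
Let $V$ be its quotient by the radical of $\Phi$.

\begin{lemma}\label{lem:blocks}
For admissible data,
\begin{equation}\label{eq:blocks}
 (V,\Phi)\cong DC\perp\form{S}\perp\form{2\lambda_m\nu\bar\nu}
 \perp\bigl(\form{1,D}\otimes U\bigr).
\end{equation}
Here $C=\form{-\rho,\rho\Delta}$ if $e>0$ and $\Delta>0$, and
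$C=\form{-\rho}$ otherwise. The second summand occurs only if $e>0$, and the
third only if $e>0$ and $N=2m$. If $(V,\Phi)\cong I_{d+1}\perp\form{-1}$,
then there is a chord curve in dimension $d$.
\end{lemma}

\begin{proof}
The indices of $M^\circ$ and their negatives contribute $4/D$ times the
Hermitian form with matrix $M^\circ$. Gaussian elimination over $K$ turns
this into $(4/D)\form{1,D}\otimes U\cong\form{1,D}\otimes U$. If $e=0$, only
the index $0$ remains, and it contributes $\form{-\rho D}$.

Suppose that $e>0$. Nonzero rows have $|a|\leq N+g<3N/2$, so the remaining
indices are $0,\pm N$ and, when $N=2m$, also $\pm m$. By \eqref{eq:M},
$M_{N,N}=2p$ and $M_{N,0}=2\eps\beta$. Write $\eps X_N=P+\sqrt{-D}\,Q$. The
indices $0,\pm N$ contribute
\[
 \frac4D\,C_0(X_0,P)+\frac{8(p+e)}{e}\,Q^2,
\]
where
\begin{equation}\label{eq:C0}
 C_0(X_0,P)=-\rho X_0^2+4\beta X_0P+2\Bigl(\frac pe-1\Bigr)P^2.
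\end{equation}
Completing the square shows that $C_0$, modulo its radical, is isometric to
$C$. This gives the first two summands.

If $N=2m$, then $M_{m,-m}=-4\eps b_0=-\lambda_m\nu/\bar\nu$. Write
$\nu X_m=P'+\sqrt{-D}\,Q'$. The indices $\pm m$ contribute
\[
 \frac{4\lambda_m}{D\nu\bar\nu}
 \Bigl(|\nu X_m|^2-\operatorname{Re}\bigl((\nu X_m)^2\bigr)\Bigr)
 =\frac{8\lambda_m}{\nu\bar\nu}\,Q'^2.
\]
This proves \eqref{eq:blocks}.

For the last assertion, put $z(t)=(1+t\sqrt{-D})/(1-t\sqrt{-D})$, and let
$v(t)$ be the image in $V$ of $(z(t)^{2a})_a$. The functions $z^{2a}$ are
linearly independent, and hence so are the coordinates of $v$. Since $F$ is
purely imaginary on the torus, $F(z(s),z(t))=\sqrt{-D}\,E(s,t)$ with
$E\in\Q(s,t)$ antisymmetric. Then $\Phi(v(s),v(t))=-2E(s,t)^2$, and
Lemma~\ref{lem:cone} applies.
\end{proof}

\section{The choice of the quadratic field}\label{sec:field}

Let $W(\Q)$ be the Witt ring and $\mathfrak I$ its ideal of even-dimensional
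forms. We write $[\varphi]$ for the class of $\varphi$, and identify $\Z$
with the multiples of $[\form1]$. The following facts are standard; see
\cite[Chapters~II and~VI]{Lam05} and \cite[Chapter~IV]{MH73}.
\begin{enumerate}[label=\textup{(W\arabic*)}]
\item If $\dim\varphi=2k$, then
$[\varphi]\equiv[\form{1,-(-1)^k\det\varphi}]\pmod{\mathfrak I^2}$.
\item We have $\mathfrak I^3=8\Z$.
\item A class lies in $\Z$ if and only if its second residues at all primes
vanish.
\end{enumerate}
A form of signature $(d+1,1)$ whose class lies in $\Z$ is isometric to
$I_{d+1}\perp\form{-1}$, because it has the same dimension and the same Witt
class.

\begin{lemma}\label{lem:D}
Let $\varphi,\varphi'$ be nondegenerate rational forms with
$\dim\varphi'=2k$ and $[\varphi]-[\varphi']\in\Z$. Put
$A=(-1)^k\det\varphi'$, and let $\delta\in\Q_{>0}$. Suppose that
\begin{equation}\label{eq:two-adic}
 A>0,\quad\text{or neither $A$ nor $A\delta$ is a square in $\Q_2$.}
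\end{equation}
Then there is $D\in\Q_{>0}$ such that $\delta$ is a norm from
$\Q(\sqrt{-D})$ and $[\varphi\perp D\varphi']\in\Z$.
\end{lemma}

\begin{proof}
We use the basic properties of the Hilbert symbol
\cite[Chapter~III]{Ser73}. There is $\xi\in\Q_2^\times$ with
$(\delta,\xi)_2=1$ and $(A,\xi)_2=\sgn A$. For $A>0$ take $\xi=1$; for $A<0$
use \eqref{eq:two-adic} and the nondegeneracy of the symbol. By Dirichlet's
theorem there is $D$, equal to $q$ or $2q$ for a large prime $q$, such that
$-D\in\xi\,\Q_2^{\times2}$ and $-D$ is a square in $\Q_\ell$ for every odd
prime $\ell$ occurring in $A$ or $\delta$. At every place $v\neq q$ we then
have
\[
 (\delta,-D)_v=1,\qquad
 (A,-D)_v=\begin{cases}\sgn A,&v\in\{2,\infty\},\\1,&\text{otherwise}.
 \end{cases}
\]
The product formula gives the same values at $q$. Hence $\delta$ is a norm.
Also, the quaternion algebra $(A,-D)$ is split if $A>0$, and is $(-1,-1)$ if
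$A<0$. Its norm form $\form{1,D}\otimes\form{1,-A}$ therefore has class $0$
or $4$. By (W1) and (W2), $[\form{1,D}\otimes\varphi']\in\Z$. Finally,
\[
 [\varphi\perp D\varphi']
 =[\varphi]-[\varphi']+[\form{1,D}\otimes\varphi'].\qedhere
\]
\end{proof}

We use five types of admissible data. In types II--V we assume $e>0$.
\begin{center}
\small
\begin{tabular}{@{}clllll@{}}
\toprule
Type&Conditions&$d$&$\Theta$&$\delta$&$A/\det U$\\
\midrule
I&$e=0$, $r$ odd&$2r-1$&$\form{\rho}$&$1$&$(-1)^{(r-1)/2}\rho$\\
II&$N$ odd, $\Delta=0$, $r$ odd&$2r$&$\form{\rho,S}$&$e$
 &$(-1)^{(r-1)/2}\rho$\\
III&$N=2m$, $\Delta=0$, $r$ odd&$2r+1$&$\form{\rho,S,\rho S}$
 &$2\lambda_m\rho S$&$(-1)^{(r-1)/2}\rho$\\
IV&$N=2m$, $\Delta>0$, $r$ odd&$2r+2$
 &$\form{\rho,-\rho\Delta,S,-S\Delta}$&$2\lambda_mS\Delta$
 &$(-1)^{(r+1)/2}S$\\
V&$N=2m$, $\Delta>0$, $r$ even&$2r+2$
 &$\form{\rho,-\rho\Delta,S,S\Delta}$&$2\lambda_mS\Delta$
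 &$(-1)^{r/2}\Delta$\\
\bottomrule
\end{tabular}
\end{center}

\begin{proposition}[Criterion for rational coordinates]\label{prop:criterion}
Take admissible data of one of the five types, and read $d,\Theta,\delta,A$
from the table. If $[\Theta]\in\Z$ and \eqref{eq:two-adic} holds, then there
is a chord curve in dimension $d$.
\end{proposition}

\begin{proof}
Put $\varphi'=C\perp U$, except in type IV, where
$\varphi'=C\perp\form{S\Delta}\perp U$. In types I--V respectively, let
$\varphi$ be
\[
 U,\qquad\form S\perp U,\qquad\form{S,\rho S}\perp U,\qquad
 \form S\perp U,\qquad\form{S,S\Delta}\perp U.
\]
In each case $\dim\varphi'$ is even, $[\varphi]-[\varphi']=[\Theta]$, and
the number $A$ of Lemma~\ref{lem:D} agrees with the tabulated one up to a
square. Choose $D$ by that lemma.

In type I take $\eps=0$. In type II take $\eps\in K$ of norm $\delta=e$. In
types III and V take $\nu$ of norm $\delta$. In type IV take $\nu$ of norm
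$D\delta$, which is possible because $D$ is the norm of $\sqrt{-D}$. With
these choices, \eqref{eq:blocks} reads
$(V,\Phi)\cong\varphi\perp D\varphi'$. This form has signature $(d+1,1)$ and
class in $\Z$, so Lemma~\ref{lem:blocks} gives the curve.
\end{proof}

One case of the hypothesis on $\Theta$ will be used twice:
\begin{equation}\label{eq:five-fourths}
 \text{in type IV, if $p/e=5/4$, then $[\Theta]=0$.}
\end{equation}
Indeed, then $S\doteq2$, and \eqref{eq:C0} shows that $C$ represents $1/2$.
Hence $C\cong\form{S,-S\Delta}$, and $\Theta\cong(-C)\perp C$.

\section{Rational-coordinate constructions}\label{sec:constructions}

We now produce admissible data. Three arguments cover all dimensions except
$1,3,4,6,7,8,10$, and these are treated directly at the end of the section.

\subsection{Small parameters}

\begin{lemma}\label{lem:small}
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $H(t)$ be a Hermitian matrix such that, as $t\to0^+$,
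\[
 H_{a,a}\sim\kappa_at^{n_a}\ \text{ with }\kappa_a>0,\qquad
 H_{a,a'}=o\bigl(t^{(n_a+n_{a'})/2}\bigr)\quad(a\neq a').
\]
Then $H(t)$ is positive definite for small $t>0$, and
$\det H\sim\prod_aH_{a,a}$.
\item If $f\in\Q(t)$ has leading Laurent term $\kappa t^k$ at $0$, then
$f(t)\in\kappa t^k\,\Q_2^{\times2}$ whenever $t\neq0$ is $2$-adically small.
\item If $A,\delta\in\Q(t)^\times$ have odd and even order at $0$
respectively, then there are arbitrarily small positive rational $t$ for
which neither $A(t)$ nor $A(t)\delta(t)$ is a square in $\Q_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), rescale rows and columns to make the diagonal entries $1$; the
resulting matrix tends to the identity. Part (ii) holds because
$1+8\Z_2$ consists of squares. For (iii), each of the eight square classes
of $\Q_2^\times$ contains positive rationals that are arbitrarily small in
both the real and the $2$-adic absolute value. As $t$ runs through these
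classes, so does $A(t)$, while the class of $\delta(t)$ stays fixed. Only
two classes are forbidden.
\end{proof}

We call $n_a$ the \emph{order} of the index $a$. In the next two
subsections we use
\[
 h=\frac{2t}{1-t^2},\qquad \Sigma=\frac{1+t^2}{1-t^2},
 \qquad\text{so that}\quad\Sigma^2=1+h^2.
\]
The following starting sequences are those of \cite[Lemma~2.1]{Qiu26},
normalized to have length one.

\begin{lemma}\label{lem:seed}
For every $l\geq0$ there are positive rational $b_0,\ldots,b_l$ with
$\sum b_j^2=1$ and $\lambda_1,\ldots,\lambda_{2l+1}>0$. For $l=1$ one may
take $(12/13,5/13)$.
\end{lemma}

\begin{proof}
Start with $b_0=1$. Given $b_0,\ldots,b_{l-1}$, append $b_l=h$ for a small
rational $t>0$. By continuity $\lambda_1,\ldots,\lambda_{2l-1}$ remain
positive, while $\lambda_{2l}=2b_{l-1}h$ and $\lambda_{2l+1}=h^2$. Now
divide the sequence by $\Sigma$. The last assertion is immediate from
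\eqref{eq:lambda}.
\end{proof}

\subsection{\texorpdfstring{$d\equiv1\pmod4$}{d congruent to 1 mod 4}}

This case is due to Qiu \cite[Theorem~1.3]{Qiu26}. We include it because it
follows quickly from the criterion.

\begin{proposition}\label{prop:one}
There is a chord curve in dimension $4l+1$ for every $l\geq1$.
\end{proposition}

\begin{proof}
Take $b_0,\ldots,b_{l-1}$ from Lemma~\ref{lem:seed}, and put $b_l=h$ and
$e=0$. For small $t>0$ the data have type I with $r=2l+1$. We have
$\Theta=\form{\Sigma^2}\cong I_1$ and $\delta=1$. The function $A$ has order
$3$ at $t=0$, coming from $\lambda_{2l}\lambda_{2l+1}$. Apply
Lemma~\ref{lem:small}(iii) and Proposition~\ref{prop:criterion}.
\end{proof}

\subsection{\texorpdfstring{$d\equiv2\pmod4$}{d congruent to 2 mod 4}}

\begin{proposition}\label{prop:two}
There is a chord curve in dimension $4l+10$ for every $l\geq1$.
\end{proposition}

\begin{proof}
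Take $b_0,\ldots,b_l$ from Lemma~\ref{lem:seed}, with the stated values if
$l=1$. Let $j_1=l+1$ and $j_2=l+3$, so that $N=2l+5$ and $g=2$. Put
\[
 b_{l+1}=\frac{h(5+3\Sigma)}8,\qquad b_{l+2}=0,\qquad
 b_{l+3}=\frac{h(5-3\Sigma)}8,\qquad e=\frac{h^2(16+9h^2)}{64}.
\]
Then
\[
 p=\frac{h^2(16-9h^2)}{64},\qquad \beta=\frac{3h\Sigma}4,\qquad
 \rho=\frac{\Sigma^2(16+9h^2)}{16}.
\]
It follows that $\Delta=0$ and $S=eh^2$. Also $\lambda_N=2p$, which is
positive for small $t>0$.

We check that $M^\circ$ is positive definite. The exponents of $z$ in $F$
lie among $\pm1,\pm3,\ldots,\pm(2l+3),\pm(2l+7)$. No two of them have sum
$\pm(4l+12)$, so the rows $\pm(2l+6)$ of $M$ vanish. The indices of
$M^\circ$ therefore have absolute values $1,\ldots,2l+4$ and $2l+7$. As
$t\to0$, the entries $M_{k,k}$ with $1\leq k\leq2l+1$ have positive limits,
and
\[
\begin{aligned}
 \lambda_{2l+2}&\sim2h\bigl(b_l+\tfrac14b_{l-2}\bigr),&\qquad
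 \lambda_{2l+3}&\sim\tfrac12hb_{l-1},\\
 \lambda_{2l+4}&\sim\tfrac12hb_l,&
 \lambda_{2l+7}&\sim\tfrac1{16}h^2.
\end{aligned}
\]
For $l=1$ we have $b_{l-2}=b_{-1}=-b_0$, and the first bracket equals
$2/13$. So all leading coefficients are positive.

Up to the symmetries of $M$, the off-diagonal entries of $M^\circ$ are of
three kinds.
\begin{itemize}
\item The entries $M_{a,a-N}$ with $0<a<N$ are $O(t)$. One of $a$ and $N-a$
is at most $l+2\leq2l+1$, so the two orders have sum at most $1$.
\item The entry $M_{N+2,2}=2\eps b_{l+3}$ is $O(t^2)$, and the orders have
sum $2$.
\item The entry $M_{N+2,2-N}=\eps^2$ is $O(t^2)$, and the orders have sum
$3$.
\end{itemize}
By Lemma~\ref{lem:small}(i), $M^\circ$ is positive definite for small $t>0$,
and its determinant has order $5$. The data have type II with $r=2l+5$.

Both $\rho$ and $S$ lie in the square class of $16+9h^2$, which is a sum of
two squares. Hence $\Theta\cong I_2$. Finally, $A$ has order $5$ and
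$\delta=e$ has order $2$. Apply Lemma~\ref{lem:small}(iii) and
Proposition~\ref{prop:criterion}.
\end{proof}

\subsection{\texorpdfstring{$d\equiv0,3\pmod4$}{d congruent to 0 or 3 mod 4}}

\begin{proposition}\label{prop:zero-three}
There are chord curves in dimensions $4m-1$ and $4m$ for every $m\geq3$.
\end{proposition}

\begin{proof}
Let $j_1=m-1$ and $j_2=m$, so that $N=2m$ and $g=1$. Fix rational numbers
$b_1>\cdots>b_{m-2}>0$ such that
\begin{equation}\label{eq:Omega}
 \Omega=\sum_{1\leq j<(m-1)/2}(b_j-b_{m-1-j})^2
 \quad\text{is the square of a rational number.}
\end{equation}
We will specify them at the end of the proof. Put
\[
 R_k=\sum_{\substack{i+j=k-1\\1\leq i,j\leq m-2}}b_ib_j,\qquad R=R_m>0.
\]
Take $c=1$ for dimension $4m-1$, and $c=5/4$ for dimension $4m$. For
rational $t>0$, define
\[
 b_0=\frac{R}{2(1+c)t},\qquad b_{m-1}=t,\qquad b_m=ct,\qquad e=t^2.
\]
Then $\lambda_m=2b_0(1-c)t+R=4b_0t$, as Definition~\ref{def:admissible}
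requires, and $\lambda_N=2p=2ce$.

\smallskip
\noindent\emph{Positivity.}
The indices of $M^\circ$ have absolute values $k\in\{1,\ldots,2m+1\}$ with
$k\neq m,2m$. By \eqref{eq:lambda}, the diagonal entries behave as follows
when $t\to0$.
\begin{center}
\begin{tabular}{@{}llr@{}}
\toprule
$k$&leading term of $M_{k,k}$&order\\
\midrule
$1$&$b_0^2$&$-2$\\
$2\leq k\leq m-2$&$2b_0(b_{k-1}-b_k)$&$-1$\\
$m-1$&$2b_0b_{m-2}$&$-1$\\
$m+1$&$2b_0b_m+R_{m+1}$&$0$\\
$m+2\leq k\leq2m-3$&$R_k$&$0$\\
$2m-2$, if $m\geq4$&$2(b_{m-2}+cb_{m-3})t$&$1$\\
$2m-1$&$2cb_{m-2}t$&$1$\\
$2m+1$&$c^2t^2$&$2$\\
\bottomrule
\end{tabular}
\end{center}
All these terms are positive. Up to symmetry, the off-diagonal entries are
the following.
\begin{itemize}
\item The entries $M_{m+i,i-m}=2\eps(b_{i-1}-b_i)$ with $1\leq i\leq m-1$.
For $i=1$ the entry is $O(1)$ and the orders have sum $-1$. For $i\geq2$ it
is $O(t)$ and the orders have sum at most $0$.
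\item The entries $M_{2m+1,1}=2\eps b_m$ and $M_{2m+1,1-2m}=\eps^2$. Both
are $O(t^2)$, and the orders have sums $0$ and $3$.
\end{itemize}
By Lemma~\ref{lem:small}(i), $M^\circ$ is positive definite for small $t$.
Thus $r=2m-1$, and $\det U$ is asymptotic to the product of the tabulated
terms.

\smallskip
\noindent\emph{The form $\Theta$.}
If $c=1$, then $\beta=0$ and $p=e$. Hence $\Delta=0$ and $S=4e^2$, and the
data have type III. Since $4b_0t=R$,
\[
 \rho=b_0^2+4t^2+\sum_{j=1}^{m-2}b_j^2=(b_0+2t)^2+\Omega.
\]
By \eqref{eq:Omega} this is a sum of two squares, so
$\Theta\cong\form{\rho,1,\rho}\cong I_3$.

If $c=5/4$, then $\Delta=t^2/4+\rho/2>0$. The data have type IV, and
$[\Theta]=0$ by \eqref{eq:five-fourths}.

\smallskip
\noindent\emph{The condition at $2$.}
We take $t$ to be a rational square that is small in both the real and the
$2$-adic absolute value. By Lemma~\ref{lem:small}(ii), the $2$-adic square
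classes of $A$ and $\delta$ are then those of their leading coefficients.

Suppose that $m=3$. Take $b_1=1$; the sum \eqref{eq:Omega} is empty. If
$c=1$, then $A>0$. If $c=5/4$, then
\[
 \det U\sim8b_0^4b_3^4,\qquad S=\tfrac92t^4,\qquad
 \Delta\sim\tfrac12b_0^2,\qquad\lambda_3=\tfrac89.
\]
So $A$ has class $-1$ and $\delta$ has class $1$ in
$\Q_2^\times/\Q_2^{\times2}$, and \eqref{eq:two-adic} holds.

Suppose that $m\geq4$. The leading coefficients of $A$ and $\delta$ have the
form $(b_1-b_2)A_0$ and $\delta_0$, where $A_0$ and $\delta_0$ are
polynomials in $b_1,\ldots,b_{m-2}$. By the table, neither polynomial
vanishes when $b_1\geq b_2>\cdots>b_{m-2}>0$.

Choose a rational point with $b_1=b_2>\cdots>b_{m-2}>0$ that satisfies
\eqref{eq:Omega}. For $m=4$ that condition is automatic. For $m\geq5$,
rational vectors of rational length are dense, so it can be arranged by
slightly moving the $b_j$ with $j>(m-1)/2$.

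Now add a positive rational $y$ to $b_1$, and also to $b_{m-2}$ if
$m\geq5$. This preserves \eqref{eq:Omega} and makes $b_1-b_2=y$. For small
$y$ the sequence is strictly decreasing. By Lemma~\ref{lem:small}(iii),
applied in the variable $y$, we can choose $y$ so that neither $yA_0$ nor
$yA_0\delta_0$ is a square in $\Q_2$. Fix such a $y$, and then choose $t$ as
above. Condition \eqref{eq:two-adic} holds, and
Proposition~\ref{prop:criterion} finishes the proof.
\end{proof}

\subsection{The remaining dimensions}

\begin{proposition}\label{prop:low}
There are chord curves in dimensions $1,3,4,6,7,8$ and $10$.
\end{proposition}

\begin{proof}
For $d=1$ take $x(t)=t$. For $d=3$ we use Qiu's example
\cite[Section~5.2]{Qiu26}, namely $e=0$, $(b_0,b_1)=(2,1)$ and $D=5$. Here
$(\lambda_1,\lambda_2,\lambda_3)=(0,4,1)$ and $\rho=5$. So \eqref{eq:blocks}
is $\form{-25,4,20,1,5}\cong I_4\perp\form{-1}$.

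\smallskip
\noindent\emph{Dimension $4$.}
Take the curve \eqref{eq:four}, and put $\Pi=(1+s^2)(1+t^2)$. We have
$x_4+ix_3=4/(t-i)^2$. Therefore
\[
 \frac{\norm{x(s)-x(t)}^2}{(s-t)^2}
 =1+\frac{16(1-st)^2}{\Pi^2}+\frac{16\bigl((s+t)^2+4\bigr)}{\Pi^2}
 =1+\frac{16}{\Pi}+\frac{64}{\Pi^2},
\]
which is \eqref{eq:four-chord}. The functions $\norm{x}^2,x_1,1$ have
degrees $2,1,0$ at infinity, where $x_2,x_3,x_4$ vanish. Among these last
three, $x_4$ is even, while $x_2$ and $x_3$ are odd and have poles of
different orders at $i$. So the six functions are linearly independent.

\smallskip
In the other four cases we take $(j_1,j_2)=(m-1,m)$ with $m=2$ or $m=3$.
Then $\lambda_N=2p$. To compute $U$ we may put $\eps=\sqrt e$. The block of
$M^\circ$ on the indices $2m+1,1,1-2m$ has first pivot $b_m^2$. Eliminating
it, and multiplying the last row and column by $b_m$, leaves
\[
 H=\begin{pmatrix}
 \lambda_1-2e&2\eps\bigl(b_m(b_{m-2}-b_{m-1})-e\bigr)\\
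 2\eps\bigl(b_m(b_{m-2}-b_{m-1})-e\bigr)&b_m^2\lambda_{2m-1}-e^2
 \end{pmatrix}.
\]
For $m=2$ this block is all of $M^\circ$, and the condition
$\lambda_2=4b_0\sqrt e$ reads $b_1-b_2=2\sqrt e$.

\smallskip
\noindent\emph{Dimension $8$.}
Take $(b_0,b_1,b_2)=(12,5,1)$ and $\sqrt e=2$. Then
$H=\left(\begin{smallmatrix}6&12\\12&33\end{smallmatrix}\right)$ is positive
definite, $p/e=5/4$, and $\Delta=153$. The data have type IV with $r=3$. We
have $A>0$, and $[\Theta]=0$ by \eqref{eq:five-fourths}.

\smallskip
\noindent\emph{Dimension $7$.}
Take $(b_0,b_1,b_2)=(576,41,7)$ and $\sqrt e=17$. Then
\[
 \rho=578^2,\qquad\Delta=0,\qquad S\doteq2,\qquad\lambda_2\doteq17,\qquad
 H=576\begin{pmatrix}492&204\\204&684\end{pmatrix}.
\]
The last matrix has determinant $2\cdot384^2$. The data have type III with
$r=3$ and $\det U\doteq2$. We have $\Theta\cong\form{1,2,2}\cong I_3$. Both
$A\doteq-2$ and $A\delta\doteq-34$ have odd $2$-adic valuation.

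\smallskip
\noindent\emph{Dimension $6$.}
Take
\[
 (b_0,b_1,b_2)=\Bigl(\frac{495}{128},\frac{794}{495},\frac{196}{495}\Bigr),
 \qquad\sqrt e=\frac{299}{495}.
\]
Then $p+e=1$, $\beta=2\sqrt e$, $\rho=b_0^2+2+4e$, and
\[
 H=17\,uu^{\mathsf T}\quad\text{with}\quad
 u=\Bigl(\frac{23}{128},\frac{104}{495}\Bigr)^{\mathsf T}.
\]
Thus $r=2$ and $\det U\doteq17$. Further, $S\doteq2$,
$\lambda_2=299/32\doteq598$, and
\[
 e\Delta=4+2b_0^2(1-2e)=\frac{9\cdot17\cdot647}{2^{13}}.
\]
The data have type V, with $\Delta\doteq2\cdot17\cdot647$. Since
$C_0(1,\sqrt e)=-b_0^2$, we have $C\cong\form{-1,\Delta}$, and so
$\Theta\cong\form{1,2}\perp\Delta\form{-1,2}$. The identities
\[
 2=2^2-2\cdot1^2,\qquad17=5^2-2\cdot2^2,\qquad647=35^2-2\cdot17^2
\]
show that $\Delta$ is a norm from $\Q(\sqrt2)$. Hence
$\Theta\cong\form{1,2,-1,2}$ and $[\Theta]=2$. Both $A\doteq-2\cdot647$ and
$A\delta\doteq-17\cdot598$ have odd $2$-adic valuation.

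\smallskip
\noindent\emph{Dimension $10$.}
Take $m=3$, $(b_0,b_1,b_2,b_3)=(144,48,39,17)$ and $\sqrt e=15$. Then
$\lambda_3=8640=4b_0\sqrt e$. The matrix $H$ and the remaining block of
$M^\circ$, on the indices $2,-4$, are
\[
 \begin{pmatrix}1392&-2160\\-2160&860592\end{pmatrix}
 \qquad\text{and}\qquad
 \begin{pmatrix}960&2880\\2880&8640\end{pmatrix}.
\]
The first is positive definite, and the second is positive semidefinite of
rank one. So $r=4$. We compute
\[
 \rho=25300\doteq11\cdot23,\qquad S\doteq3\cdot37,\qquad
 e\Delta=80^2\cdot3\cdot11\cdot107.
\]
The data have type V, with $A>0$ and
\[
 \Theta\cong\form{11\cdot23,\ -3\cdot23\cdot107,\ 3\cdot37,\
 11\cdot37\cdot107}.
\]
At each of the primes $3,11,23,37,107$, the second residue is a binary form
$\form{u_1,u_2}$. The values of $-u_1u_2$ modulo these primes are
$1,\,1,\,9^2,\,13^2,\,7^2$ respectively, so all five residues vanish. No
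other prime divides a coefficient. Hence $[\Theta]\in\Z$ by (W3).

In each of the last four cases, Proposition~\ref{prop:criterion} gives the
curve.
\end{proof}

Propositions~\ref{prop:one}, \ref{prop:two}, \ref{prop:zero-three} and
\ref{prop:low} give a chord curve in every dimension $d\neq2$. With
Lemma~\ref{lem:arc}, this proves Theorem~\ref{thm:main}.

\section{Finite consequences}\label{sec:finite}

Clearing denominators turns any $n\geq d+1$ points of $X_d$ into an
$n_d$-cluster. Dividing by the greatest common divisor of the distances may,
however, destroy the integrality of the coordinates. We avoid this by making
the division over $\Q[T]$, where an embedding theorem holds in every
dimension, and specializing $T$ afterwards.

\subsection{Polynomial coordinates}

The following lemma is a version for lattices of Cassels' theorem on sums of
squares \cite{Cas64}, and the proof is his descent. It can also be deduced
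from Harder's theorem on forms over polynomial rings
\cite[Chapter~6]{Sch85}.

\begin{lemma}\label{lem:descent}
Let $L\subset\Q(T)^d$ be a finitely generated $\Q[T]$-module such that
$y\cdot y'\in\Q[T]$ for all $y,y'\in L$. Then some orthogonal transformation
of $\Q(T)^d$ maps $L$ into $\Lambda=\Q[T]^d$.
\end{lemma}

\begin{proof}
We use induction on the finite number
$\mu(L)=\dim_\Q L/(L\cap\Lambda)$. Suppose that $y\in L\setminus\Lambda$,
and let $f$ be the least common denominator of its coordinates. Write
$y=u+w$, where $w=v/f$, the vectors $u,v$ lie in $\Lambda$, and the
coordinates of $v$ have degree less than $\deg f$. From
\[
 \norm{w}^2=\norm{y}^2-\norm{u}^2-2(u\cdot v)/f
\]
we get $\norm{w}^2=f_1/f$ with $f_1\in\Q[T]$. Here $f_1\neq0$ because
$w\neq0$, and $\deg f_1<\deg f$ because $w$ vanishes at infinity.

Consider the reflection $\sigma(y')=y'-2(y'\cdot w)\,v/f_1$. If
$y'\in L\cap\Lambda$, then $y'\cdot w=y'\cdot y-y'\cdot u$ is a polynomial.
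Also
\[
 \sigma(y)=u-\bigl(\norm{y}^2-\norm{u}^2\bigr)v/f_1.
\]
Thus $\sigma$ maps $L_1=(L\cap\Lambda)+\Q[T]y$ into $\Lambda+\Q[T]v/f_1$,
and so $\mu(\sigma L_1)\leq\deg f_1$. Since
$\dim_\Q L/L_1=\mu(L)-\deg f$, we conclude that
\[
 \mu(\sigma L)\leq\mu(L)-\deg f+\deg f_1<\mu(L).\qedhere
\]
\end{proof}

\subsection{Primitive clusters and cyclic polytopes}

\begin{proof}[Proof of Theorem~\ref{thm:clusters}]
Let $x$ be a chord curve in dimension $d$, with chord function $G$ and with
interval $J$ as in Lemma~\ref{lem:arc}. After a rational translation of the
parameter, $[0,n/B]\subset J$ for some positive integer $B$. Put
\[
 t_i=\frac{iT}{1+BT}\qquad(0\leq i<n).
\]
For every $T>0$ these are increasing parameters in $J$. The points $x(t_i)$
are therefore in general position, and all their determinants
$\det(1,x(t_{i_k}))_{k=0}^d$ with $i_0<\cdots<i_d$ have one sign. As in the
proof of \cite[Theorem~1.6]{Qiu26}, this means that they realize the
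alternating oriented matroid. Their convex hull is thus a cyclic polytope
$C(n,d)$ \cite{BLSWZ99}.

\smallskip
\noindent\emph{Normalization over $\Q[T]$.}
For $i<j$, the function $g_{ij}=G(t_i,t_j)\in\Q(T)$ satisfies
\[
 g_{ij}^2=(j-i)^2\norm{x'(0)}^2T^2+O(T^3),\qquad x'(0)\neq0.
\]
Let $\gamma$ generate the fractional ideal of $\Q[T]$ spanned by the
$g_{ij}$. Then $p_{ij}=\pm g_{ij}/\gamma$ are polynomials with no common
factor. All the $g_{ij}$ have a simple zero at $0$, so we can scale $\gamma$
and choose the signs so that $p_{ij}(0)=j-i$.

The vectors $y_i=(x(t_i)-x(0))/\gamma$ satisfy $y_0=0$ and
$\norm{y_i-y_j}^2=p_{ij}^2$. Their inner products are therefore polynomials.
By Lemma~\ref{lem:descent}, after an orthogonal transformation over $\Q(T)$
we have $y_i\in\Q[T]^d$ for all $i$. Since
$\norm{y_i(0)-y_j(0)}=|i-j|$, there is a rational unit vector $u$ with
$y_i(0)=iu$. After a rational reflection, $u=(1,0,\ldots,0)$. For all but
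finitely many $T>0$, the configuration $Y(T)=\{y_i(T)\}$ is similar to
$\{x(t_i)\}$.

\smallskip
\noindent\emph{Specialization.}
Choose $a_{ij}\in\Z[T]$ and a positive integer $c$ with
$\sum a_{ij}p_{ij}=c$. Let $c'$ be a common denominator of the coefficients
of all the $y_i$ and $p_{ij}$, and let $T$ be a positive multiple of $cc'$.
The constant terms of these polynomials are integral, so
\[
 y_i(T)\in\Z^d,\qquad p_{ij}(T)\in\Z,\qquad p_{01}(T)\equiv1\pmod c.
\]
A common divisor of the distances $|p_{ij}(T)|$ divides both $c$ and
$p_{01}(T)$, and hence equals $1$. So $Y(T)$ is a primitive $n_d$-cluster
with convex hull $C(n,d)$ for all but finitely many such $T$.

Suppose that infinitely many of these clusters were similar to each other.
Then each ratio $p_{ij}/p_{01}$ would take some value infinitely often, and
so would be constant, equal to $j-i$. The points of $Y(T)$ would then be
collinear, contrary to general position. Hence infinitely many similarity
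types occur.
\end{proof}

The conjecture is stated in \cite{KNRS14} for every $n\geq3$. If
$3\leq n\leq d$, the same proof gives infinitely many pairwise non-similar
primitive configurations of $n$ affinely independent points of $\Z^d$.

\section{The plane and limitations}\label{sec:limits}

\begin{proof}[Proof of Corollary~\ref{cor:range}]
For $d\neq2$, apply Theorem~\ref{thm:main}. For $d=2$ we use two known
results. Solymosi and de Zeeuw \cite{SdZ10} proved that an irreducible plane
algebraic curve containing an infinite rational distance set is a line or a
circle. A set in general position meets a line or a circle in at most three
points, so a rational distance set in general position meets every algebraic
curve in a finite set. This proves the first statement. Tao \cite{Tao14} and
Shaffaf \cite{Sha18} proved that, under the Bombieri--Lang conjecture, every
planar rational distance set lies in a finite union of algebraic curves.
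This proves the second.
\end{proof}

\paragraph{The plane.}
The unconditional case $d=2$ is not decided here. The proof above shows that
an infinite planar rational distance set in general position would be
Zariski dense. Conversely, any Zariski-dense set contains an infinite subset
in general position, which can be chosen one point at a time. The missing
case is therefore exactly the Zariski form of the Erd\H{o}s--Ulam problem.
No construction on an algebraic curve can succeed there. The planar case of
the Erd\H{o}s--Noll conjecture also remains untouched.

\paragraph{Size of the coordinates.}
The parameters $t$ and $D$ can be found by a finite search in each
dimension, but we give no bounds for them. In particular, we make no claim
about the smallest diameter of an $n_d$-cluster.

\begin{thebibliography}{KNRS14}

\bibitem[ABT20]{ABT20}
K.~Ascher, L.~Braune, and A.~Turchet,
The Erd\H{o}s--Ulam problem, Lang's conjecture and uniformity,
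\emph{Bull. Lond. Math. Soc.} 52 (2020), 1053--1063.

\bibitem[AE45]{AE45}
N.~H. Anning and P.~Erd\H{o}s,
Integral distances,
\emph{Bull. Amer. Math. Soc.} 51 (1945), 598--600.

\bibitem[BLS$^+$99]{BLSWZ99}
A.~Bj\"orner, M.~Las Vergnas, B.~Sturmfels, N.~White, and G.~M. Ziegler,
\emph{Oriented Matroids}, 2nd ed., Cambridge University Press, 1999.

\bibitem[Cas64]{Cas64}
J.~W.~S. Cassels,
On the representation of rational functions as sums of squares,
\emph{Acta Arith.} 9 (1964), 79--82.

\bibitem[KK08]{KK08}
T.~Kreisel and S.~Kurz,
There are integral heptagons, no three points on a line, no four on a circle,
\emph{Discrete Comput. Geom.} 39 (2008), 786--790.

\bibitem[KK09]{KK09}
A.~Kohnert and S.~Kurz,
Integral point sets over $\Z_n^m$,
\emph{Discrete Appl. Math.} 157 (2009), 2105--2117.

\bibitem[KNRS14]{KNRS14}
S.~Kurz, L.~C. Noll, R.~Rathbun, and C.~Simmons,
Constructing $7$-clusters,
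\emph{Serdica J. Comput.} 8 (2014); arXiv:1312.2318.

\bibitem[Lam05]{Lam05}
T.~Y. Lam,
\emph{Introduction to Quadratic Forms over Fields},
American Mathematical Society, 2005.

\bibitem[MH73]{MH73}
J.~Milnor and D.~Husemoller,
\emph{Symmetric Bilinear Forms}, Springer, 1973.

\bibitem[MP13]{MP13}
S.~H. Marshall and A.~R. Perlis,
Heronian tetrahedra are lattice tetrahedra,
\emph{Amer. Math. Monthly} 120 (2013), 140--149.

\bibitem[NB89]{NB89}
L.~C. Noll and D.~I. Bell,
$n$-clusters for $1<n<7$,
\emph{Math. Comp.} 53 (1989), 439--444.

\bibitem[Qiu26]{Qiu26}
J.~Qiu,
Infinite rational distance sets in affine general position: constructions in
every dimension, arXiv:2608.23529, 2026.

\bibitem[Sch85]{Sch85}
W.~Scharlau,
\emph{Quadratic and Hermitian Forms}, Springer, 1985.

\bibitem[SdZ10]{SdZ10}
J.~Solymosi and F.~de Zeeuw,
On a question of Erd\H{o}s and Ulam,
\emph{Discrete Comput. Geom.} 43 (2010), 393--401.

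\bibitem[Ser73]{Ser73}
J.-P. Serre,
\emph{A Course in Arithmetic}, Springer, 1973.

\bibitem[Sha18]{Sha18}
J.~Shaffaf,
A solution of the Erd\H{o}s--Ulam problem on rational distance sets assuming
the Bombieri--Lang conjecture,
\emph{Discrete Comput. Geom.} 60 (2018), 283--293.

\bibitem[Tao14]{Tao14}
T.~Tao,
The Erd\H{o}s--Ulam problem, varieties of general type, and the
Bombieri--Lang conjecture, blog post, \emph{What's new}, December 2014.

\end{thebibliography}

\end{document}
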